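\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Density patches for the 2D compressible Navier--Stokes system]
{Global regularity of density patches for the 2D compressible Navier--Stokes system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Navier--Stokes system, density patches, striated regularity, effective viscous flux.}

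\begin{abstract}
We solve the density patch problem for the 2D periodic compressible Navier--Stokes system with constant shear viscosity and bulk viscosity $\rho^\beta$, $\beta\ge1$, for data of arbitrary size. The initial density jumps across a curve of class $C^{k+\gamma}$ and may vanish on one side of it. For all $k\ge1$ and $\gamma\in(0,1)$, we prove that there is a unique global solution with a Lipschitz flow and that the curve stays in $C^{k+\gamma}$ for all time. Earlier global results required small data, or a bulk viscosity that is large compared with the data, and dealt with $C^{1+\gamma}$ or $W^{2,p}$ curves. For general power laws, constant viscosities included, we show that the curve keeps its regularity as long as the density is bounded. The proof adapts the good-unknown scheme of Lazar, Xue and Yang for Boussinesq temperature patches.
\end{abstract}

\maketitle
\tableofcontents

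\section{Introduction}

We consider the barotropic compressible Navier--Stokes system on $\TT^2=\mathbb R^2/\mathbb Z^2$:
\begin{equation}\label{CNS}
(\mathrm{CNS})\quad\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda)\dv u\big),\\
&(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, $\mu>0$ is a constant, and
\[
P=\rho^\kappa,\qquad \lambda=\lambda_0\rho^\beta,\qquad \kappa>1,\quad\lambda_0\ge0,\quad\beta\ge0 .
\]

Vaigant and Kazhikhov \cite{VK} discovered that \eqref{CNS} has global strong solutions for large data when $\lambda_0>0$ and $\beta>3$. Huang and Li \cite{HL} lowered the condition to $\beta>\frac43$, allowed vacuum, and also constructed weak solutions for bounded initial densities. Very recently the range $\beta>1$ was reached by Fan, Jiang, Li and L\"u \cite{FJLL}. The endpoint $\beta=1$ was treated by Fan, Huang and Lei \cite{FHL} on the torus and by Li, Liang and Ye \cite{LLY} in the plane. Strong solutions have a continuous density, while the weak solutions of \cite{HL} carry no information on the shape of a discontinuity.

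The \emph{density patch problem} concerns initial densities that jump across the boundary of an open set $D_0$. The jump is carried by the flow
\[
\partial_tX_t(y)=u(X_t(y),t),\qquad X_0(y)=y,
\]
to the boundary of $D(t)=X_t(D_0)$. The question is the following:
\[
\textit{if $\partial D_0$ is of class $C^{k+\gamma}$, does $\partial D(t)$ remain in this class for all time?}
\]

For vortex patches the answer is due to Chemin \cite{Ch} and to Bertozzi and Constantin \cite{BC}. For inhomogeneous incompressible fluids the question was raised by Lions \cite{Li}. Positive answers in two dimensions were given by Liao and Zhang \cite{LZ}, by Gancedo and Garc\'ia-Ju\'arez \cite{GG}, and by Danchin and Mucha \cite{DM}.

Less is known for compressible fluids. Hoff \cite{Ho02} proved that $C^{1+\gamma}$ curves of discontinuity persist for small data, and Zodji \cite{Zo} extended the small data theory to density-dependent shear viscosity. Danchin, Fanelli and Paicu \cite{DFP} obtained local well-posedness under a tangential regularity assumption. The closest result to ours is that of Liao and Zodji \cite{LiZo}. They propagate $W^{2,p}$ curves globally, with vacuum allowed, when the constant bulk viscosity is large enough in terms of the data. To our knowledge the problem was open, even for $k=1$, for every fixed viscosity law and data of arbitrary size.

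Our approach comes from the work of Lazar, Xue and Yang \cite{LXY} on temperature patches for the Boussinesq system, which builds on \cite{HKR,CMX}. They subtract from the vorticity the value it would have in the absence of inertia. The remainder is a good unknown: it is smoother than the patch, and its tangential derivatives can be estimated with room to spare. The sharp H\"older estimate then reduces, by induction on the number of tangential derivatives, to a linear Gr\"onwall inequality. We carry out this scheme for \eqref{CNS}.

Let $k\ge1$ be an integer and $\gamma\in(0,1)$. We assume that for some $\varphi_0\in C^{k+\gamma}(\TT^2)$,
\begin{equation}\label{data1}
D_0=\{\varphi_0>0\},\qquad \partial D_0=\{\varphi_0=0\},\qquad \nabla\varphi_0\ne0\ \text{ on }\partial D_0,
\end{equation}
and that
\begin{equation}\label{data2}
\rho_0=\rho_+\mathbf 1_{D_0}+\rho_-\mathbf 1_{\TT^2\setminus D_0},\qquad \rho_\pm\in W^{k,\infty}(\TT^2),\qquad u_0\in H^k(\TT^2).
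\end{equation}
Each of $\rho_+,\rho_-$ is either positive everywhere or identically zero, and $\int\rho_0>0$.

A \emph{regular solution} on $[0,T]$ is a distributional solution of \eqref{CNS} such that
\[
0\le\rho\in L^\infty_T(L^\infty),\qquad u\in L^\infty_T(H^1),\qquad \nabla u\in L^1_T(L^\infty),\qquad \sqrt t\,\nabla u\in L^2_T(L^\infty).
\]
We write $\partial D(t)\in L^\infty_T(C^{k+\gamma})$ if each component of $\partial D_0$ has a periodic parametrization $z_0$ for which $z(\cdot,t)=X_t\circ z_0$ is bounded in $C^{k+\gamma}$ and $|\partial_sz|$ is bounded below, uniformly for $t\in[0,T]$.

Our first result answers the question for large data.

\begin{theorem}\label{thm1}
Let $\lambda_0>0$, $\beta\ge1$ and $\kappa>1$. Let $k\ge1$ and $\gamma\in(0,1)$, and assume \eqref{data1}--\eqref{data2}. Then \eqref{CNS} has a unique global regular solution, and for every $T>0$ the following hold.
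\begin{enumerate}
\item There are $\varrho_\pm\in L^\infty_T(C^\gamma(\TT^2))$ such that
\[
\rho(t)=\varrho_+(t)\mathbf 1_{D(t)}+\varrho_-(t)\mathbf 1_{\TT^2\setminus D(t)},\qquad D(t)=X_t(D_0).
\]
Moreover $\varrho_+(t)\ne\varrho_-(t)$ at $X_t(y)$ whenever $\rho_+(y)\ne\rho_-(y)$.
\item $\partial D(t)\in L^\infty_T(C^{k+\gamma})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The velocity and the jump may be arbitrarily large, and no compatibility condition is imposed. The choice $\rho_0=\mathbf 1_{D_0}$, a drop surrounded by vacuum, is allowed. Since $X_t$ is bi-Lipschitz, the boundary never touches itself. For $k\ge2$ its curvature is bounded on bounded time intervals.
\end{remark}

Our second result holds for all the viscosity laws above, and in particular for constant viscosities.

\begin{theorem}\label{thm2}
Let $\lambda_0\ge0$, $\beta\ge0$ and $\kappa>1$, and assume \eqref{data1}--\eqref{data2}. There is $T^*\in(0,\infty]$ such that, for each $T<T^*$, system \eqref{CNS} has a unique regular solution on $[0,T]$, and this solution satisfies (1) and (2) of Theorem \ref{thm1}. If $T^*<\infty$, then $\rho$ is unbounded on $\TT^2\times[0,T^*)$.
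\end{theorem}

\begin{remark}
We do not claim that the density stays bounded for constant viscosities. For $\beta\ge1$, the upper bound on the density of strong solutions is known from \cite{HL,FJLL,FHL} and is not a new result of this paper. We need it with a constant that involves no derivative of $\rho_0$, so we prove it in that form in Section \ref{sec6}.
\end{remark}

We now explain the proof. Set
\[
d=\dv u,\qquad\omega=\cu u,\qquad\nu=2\mu+\lambda(\rho),\qquad D_tf=\dot f=\partial_tf+u\cdot\nabla f .
\]
Without inertia, $\nu d-P$ would be constant in space. The good unknowns are therefore $\omega$ and the effective viscous flux $F=\nu d-P$ of \cite{Ho95,Li,VK}. They satisfy
\begin{equation}\label{flux}
\nabla F+\mu\nabla^\perp\omega=\rho\dot u,\qquad d=\frac{F+P}{\nu}.
\end{equation}
Let $W$ be a vector field tangent to the boundary and moving with the flow, and let $Z=W\cdot\nabla$. Our goal is $Z^{k-1}W\in L^\infty_T(C^\gamma)$. It will follow from the bound
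\[
\nabla Z^{k-1}F,\ \nabla Z^{k-1}\omega\in L^1_T(L^q)\qquad\text{for all }q<\infty .
\]

Two tools of \cite{LXY} are missing here. First, $\nabla u$ jumps across the boundary, so $W$ is not of class $C^1$ and the striated Besov calculus does not apply. Second, the parabolic operator has coefficients $\rho$ and $\nu(\rho)$ that jump across the unknown curve, and $\rho$ may vanish.

We replace both tools by energy estimates for all the derivatives $D_t^iZ^ju$. Time-weighted estimates for $\dot u$ go back to Hoff \cite{Ho95}, and tangential energy estimates were used for incompressible patches in \cite{LZ}. The point of taking every $i$ is that one more material derivative upgrades an $L^2$ bound on a gradient to an $L^q$ bound. This pays for the coefficients $\nabla Z^jW$, which we control only in $L^q$ with $q<\infty$. At the top order, the term containing $\nabla Z^{k-1}W$ is a Jacobian up to an $L^q$ error, and this gives the H\"older estimate without loss.

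Section \ref{sec2} collects the basic identities and lemmas. Sections \ref{sec3} and \ref{sec4} contain the uniform estimates for smooth solutions, for $k=1$ and $k\ge2$ respectively. In Section \ref{sec5} we let the thickness of the interface tend to zero and prove both theorems. Section \ref{sec6} gives the density bound.

\smallskip
\textbf{Notations.}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\TT^2)$ and $\bar f$ is the mean of $f$.
\item $\nabla^\perp=(-\partial_2,\partial_1)$ and $\cu=\nabla^\perp\cdot$. Repeated indices $a,b,c$ are summed. For a matrix field, $(\dv G)_a=\partial_bG_{ab}$.
\item $\Sigma(V)=\mu\nabla V+(\mu+\lambda)(\dv V)\,\mathrm{Id}$, so that $\dv\Sigma(V)=\nabla(\nu\dv V)+\mu\nabla^\perp\cu V$.
\item $q_0=2/(1-\gamma)$, so that $W^{1,q_0}\subset C^\gamma$.
\item $C$ may depend on the fixed parameters, on $T$, on the bound $M$ below, and on the exponents in use. It never depends on $\inf\rho$ or on other norms of the data.
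\end{itemize}

\section{Some identities and lemmas}\label{sec2}

Except in Section \ref{sec5}, $(\rho,u)$ is a smooth solution on $[0,T]$ with $\rho>0$ and
\begin{equation}\label{H0}
\|\rho_0\|_\infty+\|u_0\|_{H^1}+\Big(\int\rho_0\Big)^{-1}\le M .
\end{equation}

\subsection{Transported vector fields and striated estimates}

A vector field $W$ is \emph{transported} if $D_tW=W\cdot\nabla u$, that is, $W(X_t(y),t)=\nabla X_t(y)W_0(y)$. Then $Z=W\cdot\nabla$ commutes with $D_t$. Let $(Y,w)$ stand for $(D_t,u)$ or $(Z,W)$. Direct differentiation gives
\begin{gather}
Y\partial_af=\partial_aYf-\partial_aw^b\,\partial_bf,\label{c1}\\
(Y+\dv w)\dv G=\dv(\mathsf T_YG),\qquad(\mathsf T_YG)_{ab}=YG_{ab}+G_{ab}\dv w-G_{ac}\partial_cw^b .\label{c2}
\end{gather}
From \eqref{c1} and $D_t\log\rho=-d$ we obtain
\begin{equation}\label{c3}
D_t\dv W=Zd=-D_tZ\log\rho .
\end{equation}
Hence $m:=\dv W+Z\log\rho$ satisfies $D_tm=0$, and
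\begin{equation}\label{c4}
(D_t+d)(\rho f)=\rho\dot f,\qquad(Z+\dv W)(\rho f)=\rho(Z+m)f .
\end{equation}
For $E=C^\gamma$ or $E=L^q$, integration along trajectories gives
\begin{equation}\label{tr}
\|f(t)\|_E\le\|f(0)\|_E+\int_0^t\big(\|\dot f\|_E+C\|\nabla u\|_\infty\|f\|_E\big)\,\dd\tau .
\end{equation}

The next lemma is a variant of the classical estimates of \cite{Ch,BC} for fields that are not divergence free.

\begin{lemma}\label{lem:str}
All functions below are smooth.
\begin{enumerate}
\item If $\partial_aV^c=\partial_aw^b\,\partial_bu^c+E_{ac}$, then
\[
\|V\|_{C^\gamma}\le C\Big(|\bar V|+\|\nabla u\|_\infty\|w\|_{C^\gamma}+\|\dv w\,\nabla u\|_{q_0}+\|E_{11}+E_{22}\|_{q_0}+\|E_{12}-E_{21}\|_{q_0}\Big).
\]
\item If $|W|+|\widetilde W|\ge I>0$ on $\TT^2$, then for every integer $N\ge1$,
\[
\|\nabla^2\Delta^{-1}f\|_\infty\le CN\|f\|_\infty+\frac{C2^{-N\gamma}}{I}\sum_{w\in\{W,\widetilde W\}}\big(\|w\|_{C^\gamma}\|f\|_\infty+\|\dv(wf)\|_{q_0}\big).
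\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_n$, $n\ge0$, be dyadic blocks with $\sum_n\Delta_nf=f-\bar f$. The operator $\nabla\Delta^{-1}\Delta_n$ is convolution on $\mathbb R^2$ with $K_n=2^nK(2^n\cdot)$, where $K$ is a Schwartz function. We have
\begin{equation}\label{Kn}
\|K_n*f\|_\infty\le C2^{-n\gamma}\|f\|_{q_0},\qquad\int_{\mathbb R^2}|x|^\gamma|\nabla K_n|\,\dd x\le C2^{-n\gamma}.
\end{equation}

(1) Set $\{f,g\}_{ab}=\partial_af\,\partial_bg-\partial_bf\,\partial_ag$. For fixed $x$,
\[
\{f,g\}_{ab}=\partial_a\big((f-f(x))\partial_bg\big)-\partial_b\big((f-f(x))\partial_ag\big).
\]
Thus \eqref{Kn} gives $|K_n*\{f,g\}_{ab}(x)|\le C2^{-n\gamma}\|f\|_{C^\gamma}\|\nabla g\|_\infty$. Now
\[
\partial_aw^b\,\partial_bu^c=\{w^b,u^c\}_{ab}+\dv w\,\partial_au^c .
\]
So $\dv V$ and $\cu V$ are sums of such Jacobians and of the $L^{q_0}$ terms in the statement. We conclude from $V-\bar V=\nabla\Delta^{-1}\dv V+\nabla^\perp\Delta^{-1}\cu V$ and the dyadic characterization of $C^\gamma$.

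(2) The blocks with $n<N$ contribute at most $CN\|f\|_\infty$. Let $H=\sum_{n\ge N}\nabla K_n*f$ be the rest. At each point $H$ is a symmetric $2\times2$ matrix with $|\operatorname{tr}H|\le C\|f\|_\infty$. Such a matrix satisfies $|H|\le C(|\operatorname{tr}H|+|Hw|/|w|)$ for every $w\ne0$. Finally,
\[
(Hw)(x)=\sum_{n\ge N}\Big(K_n*\dv(wf)(x)+\int\big((w(x)-w(y))\cdot\nabla\big)K_n(x-y)\,f(y)\,\dd y\Big).
\]
We use \eqref{Kn} and take for $w$ the longer of the two fields at $x$.
\end{proof}

\subsection{Auxiliary lemmas}

With $\mathcal D=\int(\mu\omega^2+\nu d^2)$, the energy identity gives
\begin{equation}\label{en}
\sup_{t\le T}\int(\rho|u|^2+\rho^\kappa)+\int_0^T\mathcal D\,\dd t\le C .
\end{equation}
Since $|\bar v|\int\rho\le|\int\rho v|+\|\rho\|_\kappa\|v-\bar v\|_{\kappa'}$, and by \eqref{flux}, we also have
\begin{equation}\label{poin}
\|v\|_{H^1}\le C\big(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2\big),\qquad\|(\nabla F,\nabla\omega)\|_q\le C\|\rho\dot u\|_q\quad(1<q<\infty).
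\end{equation}
Throughout the paper,
\[
A^2=e+\int\Big(\mu\omega^2+\frac{F^2}{\nu}\Big),\qquad B=\|\sqrt\rho\,\dot u\|_2 .
\]

\begin{lemma}\label{lem:A}
With $C$ independent of $\sup\rho$,
\[
\Big|\frac{\dd}{\dd t}A^2+2B^2\Big|\le C\int\omega^2|d|+C\int|F|\big(|\nabla u|^2+P^2\big).
\]
\end{lemma}

\begin{proof}
This is the computation of \cite{VK,HL}. By \eqref{flux}, $B^2=-\int F\dv\dot u-\mu\int\omega\cu\dot u$. Here $\cu\dot u=\dot\omega+\omega d$ and $\dv\dot u=\dot d+\partial_au^b\partial_bu^a$, and
\[
F\dot d=\tfrac12D_t(F^2/\nu)+\tfrac12F^2D_t(1/\nu)+FD_t(P/\nu).
\]
We conclude using $\int D_tf=\frac{\dd}{\dd t}\int f-\int fd$ and the bounds
\[
|D_t(1/\nu)|\le C|d|/\nu,\qquad|D_t(P/\nu)|\le CP|d|,\qquad|F|/\nu\le|d|+CP .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:loc}
Smooth data with $\rho_0>0$ generate a unique maximal smooth solution with $\rho>0$. It extends beyond a finite time $T$ if $\rho$ and $1/\rho$ are bounded on $[0,T)$ and $\nabla u\in L^2(T/2,T;L^\infty)$.
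\end{lemma}

This is classical; see \cite{So,VK,HL} for the local theory. The criterion follows from the usual $H^s$ estimate, $s\ge3$. While $\rho^{\pm1}$ are bounded, the Gagliardo--Nirenberg--Moser inequalities give
\[
\tfrac{\dd}{\dd t}\|(\rho,u)\|_{H^s}^2\le C_s\big(1+\|\nabla u\|_\infty^2\big)\|(\rho,u)\|_{H^s}^2,
\]
where $C_s$ depends on these bounds.

The last lemma is proved in Section \ref{sec6}.

\begin{lemma}\label{lem:dens}
If $\lambda_0>0$, $\beta\ge1$ and \eqref{H0} holds, then $\rho\le C$ on $\TT^2\times[0,T]$.
\end{lemma}

\section{Propagation of the $C^{1+\gamma}$ regularity}\label{sec3}

In this section and the next, $\lambda_0\ge0$ and $\beta\ge0$ are arbitrary, and we assume in addition that
\[
\rho\le M\quad\text{on }\TT^2\times[0,T].
\]
We start with Hoff-type estimates for the good unknowns.

\begin{proposition}\label{prop:hoff}
Let $h=1+\|(F,\omega)\|_{W^{1,q_0}}$ and $\vartheta=1/(q_0-1)$. Then, for $2\le q<\infty$,
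\begin{gather}
\|u\|_{H^1}\le C,\qquad B+\|\nabla u\|_q\le Ct^{-1/2},\qquad\int_0^T\big(B^2+t\|\dot u\|_{H^1}^2\big)\,\dd t\le C,\label{hoff}\\
\int_0^Tt^{1-\vartheta}h^2\,\dd t\le C,\qquad\int_{t_1}^{t_2}h\,\dd t\le C(t_2-t_1)^{\vartheta/2}.\label{hint}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{en} and \eqref{poin}, $\int_0^TA^2\le C$ and $\|(F,\omega)\|_{H^1}\le C(A+B)$. Also
\[
\|\nabla u\|_q\le C\big(1+\|(F,\omega)\|_q\big).
\]
The right side in Lemma \ref{lem:A} is thus at most $C(1+\|(F,\omega)\|_3^3)\le CA^2(A+B)$. Hence $(A^2)'+B^2\le CA^4$, and Gr\"onwall's inequality bounds $A$ and $\int_0^TB^2$. It follows that $\|\nabla u\|_4^4\le C(1+B^2)$.

Apply $D_t+d$ to $\rho\dot u=\dv(\Sigma(u)-P\,\mathrm{Id})$. By \eqref{c1}, \eqref{c2} and \eqref{c4},
\[
\rho\ddot u=\dv\big(\Sigma(\dot u)+G\big),\qquad|G|\le C(1+|\nabla u|^2).
\]
Testing with $\dot u$ gives $(B^2)'+\mu\|\nabla\dot u\|_2^2\le C(1+B^2)$. We multiply by $t$, integrate, and use \eqref{poin} to obtain \eqref{hoff}.

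Finally,
\[
h\le C\big(1+\|\rho\dot u\|_{q_0}\big)\le C\big(1+B^\vartheta\|\dot u\|_{2q_0}^{1-\vartheta}\big),
\]
so \eqref{hint} follows from \eqref{hoff} and H\"older's inequality.
\end{proof}

The main result of this section is the Lipschitz bound.

\begin{proposition}\label{prop:lip}
Let $W,\widetilde W$ be smooth transported fields with $|W_0|+|\widetilde W_0|\ge1/M$. Assume that
\begin{equation}\label{H1}
\|w\|_{C^\gamma}+\|\dv w\|_\infty+\|w\cdot\nabla\log\rho_0\|_\infty\le M\qquad\text{for }w=W_0,\ \widetilde W_0 .
\end{equation}
Then $\|\nabla u\|_\infty\le Ch$ and $\|W\|_{C^\gamma}\le C$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $U(t)=\int_0^t\|\nabla u\|_\infty$ and
\[
\mathcal N=\|W\|_{C^\gamma}+\|\dv W\|_{q_0}+\|Z\log\rho\|_{q_0}.
\]
By \eqref{flux}, $|Zd|\le C|W||\nabla F|+C(1+|F|)|Z\log\rho|$. Therefore
\begin{equation}\label{Zd}
\|Zd\|_{q_0}+\|Z\omega\|_{q_0}\le Ch\,\mathcal N .
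\end{equation}
By \eqref{c1}, Lemma \ref{lem:str}(1) applies with $V=Zu$, $w=W$ and $E_{ac}=Z\partial_au^c$. It gives
\[
\|D_tW\|_{C^\gamma}=\|Zu\|_{C^\gamma}\le C(\|\nabla u\|_\infty+h)\,\mathcal N .
\]
Together with \eqref{c3}, \eqref{tr} and \eqref{hint}, this yields $\mathcal N\le Ce^{CU}$. The same holds for $\widetilde W$. Moreover $|W|+|\widetilde W|\ge e^{-U}/M$.

Let $g=1+\|(F,\omega)\|_\infty$. We apply Lemma \ref{lem:str}(2) to $f=d$ and $f=\omega$. By \eqref{Zd},
\[
\|\nabla u\|_\infty\le CNg+C2^{-N\gamma}h\,e^{CU}.
\]
Choosing $N$ of size $C(1+U+\log h)$ gives $\|\nabla u\|_\infty\le Cg(1+U+\log h)$. Since $\|(F,\omega)\|_2\le C$, interpolation gives $g\le Ch^\theta$ for some $\theta<1$. Hence
\[
U'=\|\nabla u\|_\infty\le Ch(1+U).
\]
By \eqref{hint} and Gr\"onwall's inequality, $U\le C$. Both claims follow.
\end{proof}

\begin{coro}\label{cor:cont}
A smooth solution with positive density extends as long as $\rho$ is bounded above.
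\end{coro}

\begin{proof}
Apply Proposition \ref{prop:lip} with $W_0=\widetilde W_0=(1,0)$ and with $M$ depending on the smooth data. Then $\nabla u\in L^1_T(L^\infty)$, which bounds $1/\rho$, and $\sqrt t\,\nabla u\in L^2_T(L^\infty)$. Lemma \ref{lem:loc} applies.
\end{proof}

\section{Propagation of the $C^{k+\gamma}$ regularity for $k\ge2$}\label{sec4}

We keep the assumptions of Proposition \ref{prop:lip}, so that $X_t^{\pm1}$ are uniformly Lipschitz and $W$ is bounded. Set
\[
W_j=Z^{j-1}W\quad(j\ge1),\qquad V_{i,j}=D_t^iZ^ju\quad(i,j\ge0).
\]
Then $D_tW_j=V_{0,j}$. We further assume that $\dv W_0=0$ and that, at $t=0$,
\begin{equation}\label{Hk}
\|W_k\|_{C^\gamma}+\sum_{j=1}^{k-1}\big(\|\nabla W_j\|_\infty+\|Z^ju\|_{H^1}\big)+\sum_{j=1}^k\|Z^j\log\rho\|_\infty\le M .
\end{equation}
Since $D_tZ^lm=0$, it follows that $|Z^lm|\le M$ on $[0,T]$ for $0\le l\le k-1$.

\subsection{A smoothing estimate}

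The following lemma replaces the parabolic smoothing estimate of \cite{LXY}.

\begin{lemma}\label{lem:lin}
Let $V,G,f$ be smooth on $[0,\tau]$, with $\tau\le T$, and suppose that
\begin{equation}\label{lin}
\rho\dot V=\dv\big(\Sigma(V)+G\big)+\rho f .
\end{equation}
\begin{enumerate}
\item For $2\le q<\infty$,
\[
\|\nabla V\|_q\le C\big(\|\nabla V\|_2+\|G\|_q+\|\sqrt\rho\,\dot V\|_2+\|\sqrt\rho\,f\|_2\big).
\]
\item Let $s\ge0$ and $K>0$, and let $V^\flat$ be a smooth field. Assume that for $0<t\le\tau$,
\begin{gather*}
t^{-1/2}\|\sqrt\rho\,(V-V^\flat)\|_2+\|\nabla V^\flat\|_2+\|G\|_2+t^{1/2}\|G\|_4\le Kt^{-s},\\
t^{1/2}\|\sqrt\rho\,f\|_2+t^{3/2}\|\sqrt\rho\,\dot f\|_2\le Kt^{-s},\qquad
\|\dot G\|_2\le Kt^{-1-s}+Ct^{-1/2}\|\nabla V\|_4 .
\end{gather*}
Then $\|\nabla V\|_2+t^{1/2}\|\sqrt\rho\,\dot V\|_2\le CKt^{-s}$ on $(0,\tau]$, with $C$ independent of $K$ and $\tau$.
\end{enumerate}
\end{lemma}

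\begin{proof}
(1) Write \eqref{lin} as
\[
\nabla(\nu\dv V)+\mu\nabla^\perp\cu V=\rho(\dot V-f)-\dv G .
\]
Apply $\Delta^{-1}\dv$ and $\Delta^{-1}\cu$, and use the Calder\'on--Zygmund theorem and $H^1\subset L^q$. The mean of $\nu\dv V$ is at most $C\|\nabla V\|_2$. This bounds $\nu\dv V$ and $\cu V$ in $L^q$. Since $\nu\ge2\mu$, it bounds $\nabla V$.

(2) Let $y=\|\sqrt\rho\,\dot V\|_2$ and $z=\|\nabla\dot V\|_2$. Testing \eqref{lin} with $V-V^\flat$ gives
\[
\|\nabla V\|_2^2\le CKt^{1/2-s}y+CK^2t^{-2s}.
\]
Hence, for every $\eta\in(0,1)$, and using (1) for the second bound,
\begin{equation}\label{l1}
\|\nabla V\|_2\le\eta t^{1/2}y+C_\eta Kt^{-s},\qquad\|\nabla V\|_4\le Cy+CKt^{-1/2-s}.
\end{equation}
Testing \eqref{lin} with $\dot V$ gives $y^2\le C(\|\nabla V\|_2+Kt^{-s})z+Kt^{-1/2-s}y$. By \eqref{l1} and Young's inequality, for every $\eta>0$,
\begin{equation}\label{l2}
y^2\le\eta\,tz^2+C_\eta K^2t^{-1-2s}.
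\end{equation}

Now apply $D_t+d$ to \eqref{lin}. By \eqref{c1}, \eqref{c2} and \eqref{c4},
\[
\rho\ddot V=\dv\big(\Sigma(\dot V)+\widetilde G\big)+\rho\dot f,\qquad|\widetilde G|\le|\dot G|+C|\nabla u|\big(|\nabla V|+|G|\big).
\]
Since $\|\nabla u\|_4\le Ct^{-1/2}$, the assumptions and \eqref{l1} give $\|\widetilde G\|_2\le CKt^{-1-s}+Ct^{-1/2}y$. Testing with $\dot V$, we find
\[
(y^2)'+\mu z^2\le Ct^{-1}y^2+CK^2t^{-2-2s}.
\]
Multiply by $t^{2+2s}$. All the terms in $t^{1+2s}y^2$ are absorbed by \eqref{l2} with $\eta$ small, and we are left with $(t^{2+2s}y^2)'\le CK^2$. Thus $y\le CKt^{-1/2-s}$, and \eqref{l1} completes the proof.
\end{proof}

\subsection{Mixed material and tangential derivatives}

We use three classes of quantities built from the solution. In each case the bound is required for all $q\in[2,\infty)$ and all $\delta>0$, with constants as in the Notations:
\[
f\in\cB:\ \|f(t)\|_q\le C;\qquad
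f\in\cS:\ \|f(t)\|_q\le Ct^{-\frac12+\frac1q-\delta};\qquad
f\in\cI:\ \int_0^T\|f\|_q\,\dd t\le C .
\]
By interpolation, $f\in\cS$ as soon as $\|f\|_2\le Ct^{-\delta}$ and $\|f\|_q\le Ct^{-1/2-\delta}$ for all such $q$ and $\delta$. H\"older's inequality gives
\begin{equation}\label{alg}
\cB\cdot\cB\subset\cB,\qquad\cB\cdot\cS\subset\cS,\qquad\cB\cdot\cI\subset\cI,\qquad t\cS\subset\cB\subset\cS\subset\cI .
\end{equation}

We call the entries of $\nabla W_j$ \emph{atoms of order $(0,j)$}, and the entries of $\nabla V_{i,j}$ \emph{atoms of order $(i+1,j)$}. We give $Z^lm$ the order $(0,l+1)$. A \emph{monomial} is a product of atoms, of factors $Z^lm$, and of a function $\zeta(\rho)$ such that every $(\rho\partial_\rho)^n\zeta$ is bounded on $(0,M]$. The functions $P$, $\nu$ and $1/\nu$ are of this kind. The order of a monomial is the sum of the orders of its factors. Let $\cP_{i,j}$ be the set of finite sums of monomials of order $(i,j)$.

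By \eqref{c1} and the identities $D_t\rho=-\rho d$, $Z\rho=\rho(m-\dv W)$ and $D_tm=0$, the operators $D_t$ and $\mathsf T_{D_t}$ map $\cP_{i,j}$ into $\cP_{i+1,j}$. Likewise $Z$ and $\mathsf T_Z$ map $\cP_{i,j}$ into $\cP_{i,j+1}$.

We say that $\nabla W_j$ is \emph{controlled} if it lies in $\cB$, and that $\nabla V_{i,j}$ is \emph{controlled} if it lies in $t^{-i}\cS$. By \eqref{alg}, a monomial of order $(i,j)$, $j\le k$, whose atoms are all controlled belongs to
\begin{equation}\label{mono}
\cB\ \text{ if }i=0,\qquad t^{1-i}\cS\ \text{ if }i\ge1 .
\end{equation}

Apply $(D_t+d)^i(Z+\dv W)^j$ to $\rho\dot u=\dv(\Sigma(u)-P\,\mathrm{Id})$. By \eqref{c2} and \eqref{c4}, the field $V_{i,j}$ solves \eqref{lin} with
\begin{equation}\label{Gf}
G=G_{i,j}\in\cP_{i+1,j}+\cP_{i,j},\qquad f=f_{i,j}=\sum_{l<j}c_{j,l}V_{i+1,l}.
\end{equation}
The $c_{j,l}$ are polynomials in $m,\dots,Z^{j-1}m$, so they are bounded and $\dot f_{i,j}=f_{i+1,j}$.

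The atom $\nabla V_{i,j}$ arises only when all derivatives fall on $\nabla u$, and this contribution is $\Sigma(V_{i,j})$. So $G_{i,j}$ does not contain $\nabla V_{i,j}$. Consequently $\dot G_{i,j}\in\cP_{i+2,j}+\cP_{i+1,j}$ does not contain $\nabla V_{i+1,j}$. Counting orders, $\dot G_{i,j}$ contains $\nabla V_{i,j}$ only through the monomials
\begin{equation}\label{same}
\zeta(\rho)\,\nabla V_{i,j}\qquad\text{and}\qquad\zeta(\rho)\,\nabla u\,\nabla V_{i,j}.
\end{equation}
By \eqref{hoff}, their $L^2$ norm is at most $Ct^{-1/2}\|\nabla V_{i,j}\|_4$.

\begin{proposition}\label{prop:ind}
For all $i\ge0$, $0\le j\le k-1$ and $\delta>0$,
\begin{equation}\label{ind}
\nabla V_{i,j}\in t^{-i}\cS,\qquad\|\sqrt\rho\,V_{i+1,j}\|_2\le Ct^{-i-1/2-\delta}.
\end{equation}
Moreover $\nabla W_j\in\cB$ for $1\le j\le k-1$.
\end{proposition}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $i$. The claim on $\nabla W_j$ is proved together with the case $(0,j)$. The case $(0,0)$ is \eqref{hoff}. At the step $(i,j)$, the hypothesis for smaller $j$ and all $i$ gives
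\[
t^{1/2}\|\sqrt\rho\,f_{i,j}\|_2+t^{3/2}\|\sqrt\rho\,\dot f_{i,j}\|_2\le Ct^{-i-\delta}.
\]
We write $V$, $G$, $f$ for $V_{i,j}$, $G_{i,j}$, $f_{i,j}$.

\smallskip
\emph{Case $i\ge1$.} All atoms of $G$ are controlled, so $G\in t^{-i}\cS$ by \eqref{mono}. Apart from the monomials \eqref{same}, $\dot G$ lies in $t^{-i-1}\cS$ for the same reason. The step $(i-1,j)$ gives $\|\sqrt\rho\,V\|_2\le Ct^{1/2-i-\delta}$. Hence Lemma \ref{lem:lin}(2) applies with $V^\flat=0$, $s=i+\delta$ and $K=C$. Together with Lemma \ref{lem:lin}(1), it gives \eqref{ind}.

\smallskip
\emph{Case $i=0$, $j\ge1$.} Now the atom $\nabla W_j$ is not yet controlled. It enters linearly. Counting orders and using \eqref{mono}, we find
\begin{align*}
|G|&\le C(1+|\nabla u|)|\nabla W_j|+g_0,\\
|\dot G|&\le C(1+|\nabla u|)|\nabla V|+g_1|\nabla W_j|+g_2,
\end{align*}
with $g_0\in\cS$ and $g_1,g_2\in t^{-1}\cS$.

Fix $\delta\in(0,\frac14)$ and $p\ge2/\delta$, and set
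\[
N(\tau)=1+\sup_{t\le\tau}\|\nabla W_j(t)\|_p .
\]
Elements of $\cS$ have $L^{2p/(p-2)}$ norm at most $Ct^{-\delta}$. So H\"older's inequality gives, for $t\le\tau$,
\begin{gather*}
\|G\|_2+t^{1/2}\|G\|_4\le CN(\tau)t^{-\delta},\qquad
\|\dot G\|_2\le CN(\tau)t^{-1-\delta}+Ct^{-1/2}\|\nabla V\|_4,\\
\|G\|_p\le CN(\tau)\big(\|\nabla u\|_\infty+t^{-1/2-\delta}\big).
\end{gather*}

Let $V^\flat=V(0)\circ X_t^{-1}$. Then $\dot V^\flat=0$, and $\|\nabla V^\flat\|_2\le C$ by \eqref{Hk}. Testing \eqref{lin} with $V-V^\flat$ shows that $E=\|\sqrt\rho\,(V-V^\flat)\|_2$ satisfies
\[
(E^2)'\le CN(\tau)^2t^{-2\delta}+CEt^{-1/2-\delta},\qquad E(0)=0 .
\]
Hence $E\le CN(\tau)t^{1/2-\delta}$. Lemma \ref{lem:lin}(2) now applies with $s=\delta$ and $K=CN(\tau)$. Taking $\tau=t$, we obtain
\begin{equation}\label{i0}
\|\nabla V\|_2+t^{1/2}\|\sqrt\rho\,\dot V\|_2\le CN(t)t^{-\delta}.
\end{equation}
Lemma \ref{lem:lin}(1) then gives
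\[
\|\nabla V\|_p\le CN(t)\big(\|\nabla u\|_\infty+t^{-1/2-\delta}\big).
\]

By \eqref{c1}, $|D_t\nabla W_j|\le|\nabla V|+C|\nabla u||\nabla W_j|$. So \eqref{tr} and \eqref{Hk} yield
\[
N(t)\le C+C\int_0^t\big(\|\nabla u\|_\infty+\tau^{-1/2-\delta}\big)N(\tau)\,\dd\tau,
\]
and $N(T)\le C$. As $p$ is arbitrarily large, $\nabla W_j\in\cB$. Then $G\in\cS$, and \eqref{ind} follows from \eqref{i0} and Lemma \ref{lem:lin}(1).
\end{proof}

\subsection{The estimate of top order}

\begin{proposition}\label{prop:top}
We have $\|W_k(t)\|_{C^\gamma}\le C$ on $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the good unknowns.} Let $j\le k-1$ and $q>2$. By \eqref{ind} and \eqref{poin}, $\|V_{1,j}\|_{2q}\le Ct^{-1-\delta}$. Interpolating with the bound on $\|\sqrt\rho\,V_{1,j}\|_2$ gives
\[
\|\rho V_{1,j}\|_q\le Ct^{-1+\frac1{2(q-1)}-\delta}.
\]
So $\rho V_{1,j}\in\cI$. Since $Z^l\rho\in\rho\,\cB$ for $l\le k-1$, we get $Z^j(\rho\dot u)\in\cI$.

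Apply $Z^j$ to the first equation in \eqref{flux} and use \eqref{c1}:
\[
\nabla Z^jF+\mu\nabla^\perp Z^j\omega=Z^j(\rho\dot u)+\sum_{l<j}\big(b_l\nabla Z^lF+b_l'\nabla Z^l\omega\big).
\]
The matrices $b_l,b_l'$ have entries in $\cP_{0,j-l}\subset\cB$. The Calder\'on--Zygmund theorem and induction on $j$ give $\nabla Z^jF,\nabla Z^j\omega\in\cI$ for $j\le k-1$. Since $W$ is bounded,
\begin{equation}\label{good}
Z^jF,\ Z^j\omega\in\cI\qquad\text{for }0\le j\le k .
\end{equation}

\smallskip
\emph{Step 2: the transported part.} For $1\le l<k$ we have $Z^l\log\rho\in\cP_{0,l}\subset\cB$. Let $\sigma=Z^k\log\rho$. The Leibniz rule for $d=(F+P)/\nu$ and \eqref{good} show that
\[
|Z^kd|\le C(1+|F|)|\sigma|+g,\qquad g\in\cI .
\]
Since $D_t\sigma=-Z^kd$ and $F\in L^1_T(L^\infty)$, estimate \eqref{tr} and assumption \eqref{Hk} give $\sigma\in\cB$. Hence $Z^kd\in\cI$.

By \eqref{c1}, $\dv W_k$ differs from $Z^{k-1}\dv W=Z^{k-1}m-\sigma$ by a polynomial in $\nabla W_1,\dots,\nabla W_{k-1}$. Thus $\dv W_k\in\cB$.

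\smallskip
\emph{Step 3: conclusion.} Let $V=V_{0,k}=D_tW_k$. Repeated use of \eqref{c1} gives
\[
\partial_aV^c=\partial_aW_k^b\,\partial_bu^c+Z^k\partial_au^c+Q_{ac}.
\]
Here $Q_{ac}\in\cP_{1,k}$ contains only atoms whose second index is less than $k$, so $Q_{ac}\in\cS$.

We apply Lemma \ref{lem:str}(1) with $w=W_k$ and $E_{ac}=Z^k\partial_au^c+Q_{ac}$. Modulo $\cS$, the trace of $E$ is $Z^kd$ and $E_{12}-E_{21}$ is $Z^k\omega$. Both lie in $\cI$. So do $\dv W_k\,\nabla u$ and $V=W\cdot\nabla V_{0,k-1}$, which controls $\bar V$. Therefore
\[
\|D_tW_k\|_{C^\gamma}\le C\|\nabla u\|_\infty\|W_k\|_{C^\gamma}+g_*(t),\qquad\int_0^Tg_*\,\dd t\le C .
\]
The result follows from \eqref{tr}, \eqref{Hk} and Gr\"onwall's inequality.
\end{proof}

\section{The sharp interface limit}\label{sec5}

We first prove uniqueness by the Lagrangian method used in \cite{Da,DFP,DM}.

\begin{proposition}\label{prop:uniq}
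Two regular solutions with the same data and with $\int\rho_0>0$ coincide.
\end{proposition}

\begin{proof}
The flow of a regular solution is bi-Lipschitz, and $\rho\circ X=\rho_0/\det\nabla X$. Let $v=u\circ X$. Using test functions composed with $X_t^{-1}$, we obtain
\[
\partial_t(\rho_0v)=\dv\mathcal T(\nabla X,\nabla v),\qquad\partial_t\nabla X=\nabla v,
\]
where
\[
\mathcal T(L,\xi)=\Big(\mu\,\xi L^{-1}+\big((\mu+\lambda)\operatorname{tr}(\xi L^{-1})-P\big)\mathrm{Id}\Big)(\det L)\,L^{-T}
\]
and $\lambda,P$ are evaluated at $\rho_0/\det L$. For $L$ in a compact subset of $\{\det L>0\}$,
\begin{gather*}
\big(\mathcal T(L,\xi)-\mathcal T(L,\xi')\big):(\xi-\xi')\ge c|\xi-\xi'|^2,\\
|\mathcal T(L,\xi)-\mathcal T(L',\xi)|\le C(1+|\xi|)|L-L'| .
\end{gather*}

Let $v_*$ and $X_*$ be the differences of the Lagrangian velocities and flows of two solutions $u_1,u_2$. We test the difference of the equations with $v_*$. This is justified by extending $v_*$ by zero for $t<0$ and mollifying in time, since $\rho_0$ does not depend on $t$. Put $\mathcal E(t)=\int_0^t\|\nabla v_*\|_2^2$, so that $\|\nabla X_*(t)\|_2^2\le t\,\mathcal E(t)$. Then
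\[
\|\sqrt{\rho_0}\,v_*(t)\|_2^2+c\,\mathcal E(t)\le C\int_0^t\tau\big(1+\|\nabla u_2\|_\infty^2\big)\mathcal E(\tau)\,\dd\tau .
\]
By Gr\"onwall's inequality, $\nabla v_*=0$ and $\sqrt{\rho_0}\,v_*=0$. Hence $v_*=0$, and the solutions coincide.
\end{proof}

Next we smooth the data without losing tangential regularity. Let $\eta_\ep$ be a standard mollifier. Let $H:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Set
\begin{gather*}
\varphi^\ep=\eta_\ep*\varphi_0,\qquad u_0^\ep=\eta_\ep*u_0,\qquad\rho_\pm^\ep=\eta_\ep*\rho_\pm+\ep,\\
\rho_0^\ep=\rho_+^\ep H(\varphi^\ep/\ep)+\rho_-^\ep\big(1-H(\varphi^\ep/\ep)\big).
\end{gather*}
Take $W_0^\ep=\nabla^\perp\varphi^\ep$ and $\widetilde W_0=(\chi,0)$. Here $\chi$ is smooth, vanishes near $\partial D_0$, and equals $1$ near $\{\nabla\varphi_0=0\}$.

For small $\ep$, both fields annihilate $H(\varphi^\ep/\ep)$. The field $W_0^\ep$ is divergence free and bounded in $C^{k-1+\gamma}$. Also $|\nabla^j\rho_\pm^\ep|\le C\rho_\pm^\ep$ for $j\le k$, because each $\rho_\pm$ is positive or identically zero. Hence \eqref{H0}, the assumptions of Proposition \ref{prop:lip} on the fields, and \eqref{Hk} hold with $M$ independent of $\ep$. Let $(\rho^\ep,u^\ep)$ be the corresponding maximal smooth solution.

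\begin{proposition}\label{prop:lim}
Suppose that, along a sequence $\ep\to0$, the solutions $(\rho^\ep,u^\ep)$ exist on $[0,T]$ and have uniformly bounded densities. Then a subsequence converges to a regular solution on $[0,T]$ that satisfies (1) and (2) of Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
All estimates of Sections \ref{sec3} and \ref{sec4} hold uniformly in $\ep$.

\smallskip
\emph{The velocity.} By \eqref{hoff}, $u^\ep$ is bounded in $L^\infty_T(H^1)$, and $\partial_tu^\ep$ is bounded in $L^2(\tau,T;L^{3/2})$ for each $\tau>0$. By the Aubin--Lions lemma, a subsequence converges to some $u$, weakly-$*$ in $L^\infty_T(H^1)$ and strongly in $L^2_T(L^4)$. The bound
\[
\int_0^Tt^{1-\vartheta}\|\nabla u^\ep\|_\infty^2\,\dd t\le C
\]
passes to the limit. By interpolation, $u^\ep\to u$ in $L^1_T(L^\infty)$. The flows $X^\ep$ and their inverses are uniformly Lipschitz, and they converge uniformly to the flow $X$ of $u$ and its inverse.

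\smallskip
\emph{The density.} For each $y$, the function $\rho^\ep(X^\ep_t(y),t)$ solves the scalar equation
\begin{equation}\label{ode}
\partial_t\log r=-\frac{F^\ep(X_t^\ep(y),t)+P(r)}{\nu(r)} .
\end{equation}
Let $r^\ep_\pm(t,y)$ be the solutions of \eqref{ode} with initial values $\rho^\ep_\pm(y)$. The right side is at most $Ch^\ep$, so $r^\ep_\pm\le C$. In this range of $r$, the right side is bounded, Lipschitz in $\log r$, and $\gamma$-H\"older in $y$, each with constant $Ch^\ep$.

The functions $\log\rho_\pm^\ep$ are uniformly Lipschitz. By \eqref{hint} and Gr\"onwall's inequality, $\log(r^\ep_\pm/\rho^\ep_\pm)$ is bounded in $L^\infty_T(C^\gamma)$ and equicontinuous in time. The same argument, run backward in time, gives
\begin{equation}\label{jump}
|\log r_+^\ep-\log r_-^\ep|(t,y)\ge c\,|\log\rho_+^\ep-\log\rho_-^\ep|(y).
\end{equation}
Along a subsequence, $r^\ep_\pm\to r_\pm$ uniformly, with $r_\pm\in L^\infty_T(C^\gamma)$ and $C^{-1}\rho_\pm\le r_\pm\le C\rho_\pm$.

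Outside any given neighborhood of $\partial D_0$, and for small $\ep$, the function $\rho^\ep\circ X^\ep$ equals $r_+^\ep$ in $D_0$ and $r_-^\ep$ in the complement. Thus $\rho^\ep$ converges boundedly almost everywhere to the function $\rho$ in (1), with $\varrho_\pm=r_\pm\circ X_t^{-1}$. The last claim in (1) follows from \eqref{jump}. These convergences allow us to pass to the limit in every term of \eqref{CNS}.

\smallskip
\emph{The boundary.} Fix a point $y_0$ on a component of $\partial D_0$. Let $z_0^\ep:\mathbb R\to\TT^2$ solve $\partial_sz_0^\ep=W_0^\ep(z_0^\ep)$ with $z_0^\ep(0)=y_0$. A subsequence converges locally uniformly to an integral curve $z_0$ of $\nabla^\perp\varphi_0$. Since $\varphi_0$ is constant along $z_0$, this curve is a periodic parametrization of the component, with nonzero speed.

The curve $z^\ep=X^\ep_t\circ z_0^\ep$ satisfies $\partial_s^jz^\ep=W_j^\ep(z^\ep,t)$. So $\partial_sz^\ep$ is bounded. Also $\partial_s^kz^\ep$ is bounded in $C^\gamma(\mathbb R)$, by Proposition \ref{prop:lip} if $k=1$ and by Proposition \ref{prop:top} if $k\ge2$. The intermediate derivatives are bounded by interpolation. These bounds pass to $z=X_t\circ z_0$. Finally, $|\partial_sz|\ge c$ because $X_t^{-1}$ is Lipschitz.
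\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:dens} and Corollary \ref{cor:cont}, the solutions $(\rho^\ep,u^\ep)$ are global, and their densities are uniformly bounded on each $[0,T]$. We conclude by Propositions \ref{prop:lim} and \ref{prop:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first note a propagation property. Given $M_1$ and $T_0$, there is $\tau>0$, independent of $\ep$, such that:
\begin{quote}
if $\rho^\ep\le M_1$ on $[0,t_1]$ with $t_1\le T_0$, then the solution exists and satisfies $\rho^\ep\le2M_1$ on $[0,t_1+\tau]$.
\end{quote}
Indeed, as long as $\rho^\ep\le2M_1$ and $t\le T_0+1$, estimate \eqref{hint} gives
\[
\int_{t_1}^t\|\dv u^\ep\|_\infty\le C(t-t_1)^{\vartheta/2}.
\]
The property follows from $D_t\log\rho^\ep=-\dv u^\ep$ and Corollary \ref{cor:cont}.

Let $T^*$ be the supremum of the times $T$ for which the assumption of Proposition \ref{prop:lim} holds. The property with $t_1=0$ shows that $T^*>0$. Propositions \ref{prop:lim} and \ref{prop:uniq} give the solution on $[0,T^*)$.

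Suppose that $T^*<\infty$ and $\rho\le M_2$ on $[0,T^*)$. Take $\tau$ as above for $M_1=M_2+1$ and $T_0=T^*$. Fix $t_1<T^*$ with $t_1+\tau>T^*$, and take the subsequence of Proposition \ref{prop:lim} on $[0,t_1]$.

By continuity, $r_+\le M_2$ on $\overline{D_0}$ and $r_-\le M_2$ on $\TT^2\setminus D_0$. So both $r_\pm$ are at most $M_2+\frac12$ near $\partial D_0$. Since $\rho_0^\ep$ lies between $\rho^\ep_-$ and $\rho^\ep_+$, comparison in \eqref{ode} shows that $\rho^\ep\circ X^\ep\le\max(r^\ep_+,r^\ep_-)$. Away from $\partial D_0$ it equals the appropriate $r_\pm^\ep$. Hence $\rho^\ep\le M_1$ on $[0,t_1]$ for small $\ep$. The propagation property now contradicts the definition of $T^*$.
\end{proof}

\section{Proof of Lemma \ref{lem:dens}: the density bound}\label{sec6}

Let $\Theta(\rho)=2\mu\log\rho+\lambda_0\rho^\beta/\beta$, so that
\[
D_t\Theta(\rho)=-F-P .
\]
As in \cite{VK,Li,Pe,HL}, we absorb $F$ into the material derivative at the price of a commutator. Step 1 is the argument of \cite{VK}, combined with an Ovsyannikov-type iteration to include $\beta=1$. Step 2 leads to a loss of the form $R\log R$, as also found in \cite{FHL}. We use the Sobolev inequality $\|u\|_s\le C\sqrt s\,\|u\|_{H^1}$, $s\ge2$, with $C$ independent of $s$.

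\subsection*{Step 1: $\|\rho\|_p\le C$ for every $p<\infty$}

Let $\psi=\Delta^{-1}\dv(\rho u)$ and $\mathcal R_{ab}=\partial_a\partial_b\Delta^{-1}$. From $\Delta F=\dv(\rho\dot u)$ we get
\[
D_t\big(\Theta(\rho)+\psi\big)+P=\mathcal C-\bar F,\qquad\mathcal C=[u^a,\mathcal R_{ab}](\rho u^b).
\]
The theorem of Coifman, Rochberg and Weiss \cite{CRW} and the embedding $H^1\subset BMO$ give
\[
\|\mathcal C\|_q\le C\|\nabla u\|_2\|\rho u\|_q,
\]
uniformly for $q$ in compact subsets of $(1,\infty)$.

Fix $p_0\ge2$. For $p\in[p_0,p_0+1]$ put $g=(\Theta(\rho)+\psi)_+$ and $J_p=1+\int\rho g^p$. Then $J_p(0)\le C$. The Sobolev inequality and \eqref{en} give $\|\psi\|_{p+1}\le C\|\rho\|_{p+1}^{1/2}$. Since $\rho^\beta\le C(1+g+|\psi|)$, it follows that
\[
\int\rho^{p\beta+1}\le CJ_p+C\|\rho\|_{p+1}^{1+p/2}.
\]
As $\beta\ge1$, the last term can be absorbed, and
\begin{equation}\label{Jp}
\int\big(\rho^{p+1}+\rho^{p\beta+1}\big)\le CJ_p .
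\end{equation}

We have $J_p'\le p\int\rho g^{p-1}(|\mathcal C|+|\bar F|)$. By \eqref{Jp},
\[
|\bar F|\le\|\nu\|_1^{1/2}\mathcal D^{1/2}+C\le C(1+\mathcal D)J_p^{1/p},
\]
so this term contributes at most $C(1+\mathcal D)J_p$.

Let $s=p+\epsilon\le p_0+1$ with $\epsilon>0$. Pointwise, $(\rho g^{p-1})^{(s+1)/p}\le\rho^{s+1}+\rho g^s$. Therefore
\[
\int\rho g^{p-1}|\mathcal C|\le C\|\rho g^{p-1}\|_{\frac{s+1}p}\|\nabla u\|_2\|\rho\|_{s+1}\|u\|_{\frac{s+1}\epsilon}\le C\epsilon^{-1/2}(1+\mathcal D)J_s .
\]
Since $J_p\le CJ_s$, we arrive at
\[
J_p(t)\le C+C\epsilon^{-1/2}\int_0^t(1+\mathcal D)J_{p+\epsilon}\,\dd\tau .
\]

We iterate this inequality from $p=p_0$ with $\epsilon_n=\frac13n^{-3/2}$, whose sum is less than $1$. By \eqref{en}, the $n$-th term is at most
\[
C^{n+1}\frac{(n!)^{3/4}}{n!}=\frac{C^{n+1}}{(n!)^{1/4}} .
\]
The remainder tends to zero because the solution is smooth. So $J_{p_0}\le C$, and \eqref{Jp} proves the claim.

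\subsection*{Step 2: the upper bound}

By Step 1,
\[
\int_0^TA^2\,\dd t\le C,\qquad\|u\|_{H^1}+|\bar F|\le CA .
\]
Let $R$ solve
\[
R'=C_*A^2R\log R,\qquad R(0)=R_0\ge C_*,
\]
where $C_*$ and $R_0$ are large constants chosen below. It suffices to prove
\begin{equation}\label{boot}
\|\rho\|_\infty+\log A\le R\qquad\text{on }[0,T].
\end{equation}
We argue on an interval $[0,t]$ where \eqref{boot} holds. The constants $C$ below do not depend on $C_*$ or $R_0$. On this interval,
\begin{equation}\label{s1}
\|F\|_2\le CR^{\beta/2}A,\qquad\|(\nabla F,\nabla\omega)\|_2\le CR^{1/2}B,\qquad\|\nabla u\|_4^2\le CR^\beta A(A+B).
\end{equation}

Let $r=R^{-\beta-3}/A$. Let $\eta$ be a radial mollifier supported in the unit ball, and set $F_r=\eta_r*F$. We split the Fourier series of $F_r$ at the frequency $AR^{-\beta/2}$. The Cauchy--Schwarz inequality and \eqref{s1} give
\begin{equation}\label{s2}
\|F_r\|_\infty\le CA^2+C(R\log R)^{1/2}B,\qquad\|F-F_r\|_2\le CrR^{1/2}B .
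\end{equation}
Moreover $\int\omega^2|d|\le\|\omega\|_4^2\|d\|_2\le CR^{1/2}A^2B$. So the right side in Lemma \ref{lem:A} is at most
\[
CA^4+C(R\log R)^{1/2}A^2B+CR^{-2}B(A+B).
\]
For $R_0$ large, we conclude that
\begin{equation}\label{s3}
\Big|\frac{\dd}{\dd t}\log A^2+\frac{2B^2}{A^2}\Big|\le\frac{B^2}{A^2}+CA^2R\log R .
\end{equation}

We absorb the high frequencies of $F$ into the material derivative. Let $E=\frac1{2\pi}\log|x|$ and $\mathcal K_r=\nabla E-\eta_r*\nabla E$. This kernel is supported in $\{|x|\le r\}$ and satisfies
\[
|\mathcal K_r|+|x||\nabla\mathcal K_r|+r|\partial_r\mathcal K_r|\le C/|x| .
\]
By \eqref{flux}, $\mathcal K_r*(\rho\dot u)=F-F_r$, where the convolution includes the dot product. Hence $\psi_r=\mathcal K_r*(\rho u)$ satisfies
\begin{equation}\label{s4}
D_t\big(\Theta(\rho)+\psi_r\big)=-P-F_r+\mathcal C_r+r'\,(\partial_r\mathcal K_r)*(\rho u),
\end{equation}
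with
\[
\mathcal C_r(x)=\int\big((u(x)-u(y))\cdot\nabla\big)\mathcal K_r(x-y)\cdot(\rho u)(y)\,\dd y .
\]

Take $s=8+\log(1/r)$, which is at most $CR$ by \eqref{boot}. On any ball of radius $r$, the $L^8$ norm of $u$ is at most
\[
Cr^{1/4-2/s}\|u\|_s\le Cr^{1/4}R^{1/2}A .
\]
H\"older's inequality, the bound $|u(x)-u(y)|\le C\|\nabla u\|_4|x-y|^{1/2}$ and \eqref{s1} now give
\begin{gather*}
|\psi_r|+\big|r(\partial_r\mathcal K_r)*(\rho u)\big|\le CR^{3/2}rA\le C,\\
|\mathcal C_r|\le CR^{3/2}r^{1/2}A\|\nabla u\|_4\le C(A^2+B).
\end{gather*}
By \eqref{s3} and $C_*\le R$, we also have $|r'/r|\le C(B^2/A^2+A^2R\log R)$. Inserting these bounds and \eqref{s2} into \eqref{s4}, we find
\[
D_t\big(\Theta(\rho)+\psi_r\big)\le C\Big(\frac{B^2}{A^2}+A^2R\log R\Big).
\]

Now $\int_0^tA^2R\log R\le R(t)/C_*$. So \eqref{s3} gives
\[
\log A^2+\int_0^t\frac{B^2}{A^2}\,\dd\tau\le C+\frac{CR}{C_*}.
\]
We integrate the previous inequality along trajectories and use $\rho\le C(1+\Theta(\rho)_+)$. This yields
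\[
\|\rho\|_\infty+\log A\le C_1+\frac{C_1R}{C_*},
\]
with $C_1$ independent of $C_*$ and $R_0$.

Choose $C_*=4C_1$. Choose $R_0\ge4C_1$ so large that \eqref{s3} is valid and \eqref{boot} holds strictly at $t=0$. Then the right side above is at most $R/2$, and \eqref{boot} holds on $[0,T]$ by continuity. Finally,
\[
\log R(T)\le(\log R_0)\exp\Big(C_*\int_0^TA^2\,\dd t\Big)\le C .
\]
This proves Lemma \ref{lem:dens}.\qed

\end{document}
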